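# The dyadic Riesz vector: a smaller continuous majorant and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domelevo and Petermichl bounded the Banach-valued $L^p$ norm of the dyadic Riesz vector by a constant times that of the Euclidean Riesz vector. We replace the Euclidean vector by the multiplier $-i\xi/|\xi|_1$. Its norm is never larger, can be smaller by a factor of order $\sqrt{\log d}$, and is equivalent to the dyadic norm with absolute constants. We also show that a Riesz vector in half the dimension controls the dyadic vector, and we find the best constant for every $p\ge2$. For a single dyadic Riesz transform in dimension $d\ge 2$ we find the best constant for every $1<p<\infty$.

## 1. Introduction

Throughout, $1<p<\infty$ and Banach spaces are real; a complex space is regarded as a real one. We write $|\cdot|_r$ for sequence norms and $\|\cdot\|_p$ for function norms.

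For scalar operators $\vec T=(T_1,\dots,T_d)$ and a bounded operator $A:E_0\to E_1$, let $\|\vec T\|_{p,A}$ be the best constant in
$$\Big\|\Big(\sum_j\|T_jAf\|_{E_1}^2\Big)^{1/2}\Big\|_p\le C\|f\|_{L^p(E_0)}.$$
If $A$ is the identity of $X$, we write $\|\vec T\|_{p,X}$. This is the norm used in [DP1, DP2].

For $k\ge1$, let $T_k$ act on the Haar system of $[0,1)$ by $h_{I_\pm}\mapsto\pm h_{I_\mp}$ when $|I_\pm|=2^{-k}$. It annihilates the constants and all other Haar functions. The dyadic Riesz vector $\vec S$ has components
$$S_j=\sum_{k\equiv j-1\ (\mathrm{mod}\ d)}T_k,\qquad 1\le j\le d.$$
On $\mathbb R^d$, let $R_j$ and $\Lambda_j$ be the Fourier multipliers with symbols $-i\xi_j/|\xi|_2$ and $-i\xi_j/|\xi|_1$. For a UMD space $X$ put
$$s_d=\|\vec S\|_{p,X},\qquad r_d=\|\vec R\|_{p,X},\qquad \lambda_d=\|\vec\Lambda\|_{p,X}.$$
Then $\hbar=r_1=\lambda_1$ is the norm of the Hilbert transform, which is the same on the line and on the circle [GMS, HNVW]. With $\mathsf G$ denoting Catalan's constant, put
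$$\kappa=8\mathsf G/\pi^2,\qquad K=1/\kappa=1.3468\ldots$$

### Previous results

The best comparisons I know of are due to Domelevo and Petermichl.

* The main theorem of [DP1] is $s_d\le Cr_d$, with an unspecified absolute constant.
* Theorem 2 of [DP2] states the converse $r_d\le s_d$. This would make [DP1] optimal up to the constant.
* For $d=1$, Theorems 2.1 and 2.2 of [DP3] state $\hbar\le s_1\le K\hbar$.

We use none of these statements. In fact the inequalities $r_d\le s_d$ and $s_1\le K\hbar$ fail in general, by Theorem 2 and Proposition 4 below.

In related work, Lorist and van Neerven [LN] proved that the quadratic bounds between $\hbar$ and the UMD constant are sharp. We use their way of passing from operators to spaces.

### New results

**Theorem 1.** For all $d$, $p$ and $X$,
$$\lambda_d\le s_d\le 2K\lambda_d\qquad\text{and}\qquad \lambda_d\le r_d .$$

This contains the theorem of [DP1], and the majorant $\lambda_d$ is optimal up to an absolute factor for every space. The next result shows that the gain over [DP1] is unbounded.

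**Theorem 2.** For each $p$ there is $c_p>0$ such that, for every $d$, some finite-dimensional space $X$ satisfies
$$r_d\ \ge\ c_p\sqrt{\log d}\;s_d\ \ge\ c_p\sqrt{\log d}\;\lambda_d .$$

The third result lowers the dimension on the right-hand side and gives exact constants.

**Theorem 3.** Let $d\ge2$ and $1\le m\le d/2$. For all $p$ and $X$,
$$\|S_j\|_{p,X}\le K\hbar, \tag{1.1}$$
$$s_d\le K(d/m)^{1/\min(p,2)}\lambda_m\le K(d/m)^{1/\min(p,2)}r_m. \tag{1.2}$$
Among constants independent of $X$, the one in (1.1) is best possible for every $d,j,p$. The one in (1.2), with either $\lambda_m$ or $r_m$, is best possible for every $d,m$ and every $p\ge2$.

For example, for each $m$ and each $p\ge2$,
$$\sup_X\frac{s_{2m}}{r_m}=\frac{\sqrt2\,\pi^2}{8\mathsf G}.$$

The restriction $d\ge2$ in (1.1) is necessary.

**Proposition 4.** For $X=\mathbb R$ we have $\liminf_{p\downarrow1}s_1/\hbar\ge\pi/(2\log2)=2.266\ldots$

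*Proof.* Let $1<a<2^{1/p}$, and let $f=a^k$ on $I_k'=[2^{-k},2^{1-k})$ for $k\ge1$. The mean of $f$ on $I_k=[0,2^{-k})$ is $a^{k+1}/(2-a)$. Only the intervals $I_k$ carry nonzero Haar terms, and the term on $I_k$ has modulus $a^{k+1}(a-1)/(2-a)$. For $k\ge1$ the shift moves this term to $I_k'$. Hence
$$|S_1f|=\frac{a(a-1)}{2-a}\,f\quad\text{pointwise}.$$
Let $a\uparrow2^{1/p}$. As $p\downarrow1$, the resulting lower bound is asymptotic to $1/((p-1)\log2)$. By [P], $\hbar=\tan(\pi/2p)\sim2/(\pi(p-1))$. ∎

The argument of [DP1] needs repair at the step that sends $\mathrm dF^\pm\varphi^\pm$ to $\pm\,\mathrm dF^\pm\varphi^\mp$. The coefficient $\mathrm dF^\pm$ contains the indicator of the previous toss. That rule therefore keeps the support in $I_\pm$, whereas the shift moves it to $I_\mp$. Lemma 7 supplies the repair.

By Theorem 1 and Proposition 4, the best absolute constant in $s_d\le Cr_d$ lies between $2.266$ and $2.694$. I do not determine it, nor the best constant in (1.2) for $p<2$.

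## 2. The comparison inequalities

Let $H$ be the conjugate function operator on $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure. On $\mathbb T^n$, let $H_l$ apply $H$ in $\theta_l$ and average over $\theta_{l+1},\dots,\theta_n$. For a colouring $c:\{1,\dots,n\}\to\{0,\dots,d\}$ put
$$\vec H^c=\Big(\sum_{c(l)=j}H_l\Big)_{j=1}^d,\qquad \mu_d=\sup_{n,c}\|\vec H^c\|_{p,X}.$$

The supremum is unchanged if colour $0$ is forbidden. Indeed, recolour $0$ as $1$, and average the resulting operator with its conjugate under $\theta_l\mapsto-\theta_l$ in the recoloured variables. This average is $\vec H^c$.

Below, $F$ and $G=(G_j)$ denote trigonometric polynomials with values in $X$ and $\ell^2_d(X^*)$.

**Lemma 5.** $\mu_d\le\min(r_d,\lambda_d)$.

*Proof.* We use the transference and high-frequency arguments of [dL, B, GMS]. Let $\vec M$ be $\vec R$ or $\vec\Lambda$, with symbols $m_j$, and set $m_j(0)=0$. For all $v_1,\dots,v_n\in\mathbb R^d$,
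$$\Big|\sum_{j}\sum_{\nu\in\mathbb Z^n}m_j\Big(\sum_l\nu_lv_l\Big)\langle\widehat F(\nu),\widehat G_j(-\nu)\rangle\Big|\le\|\vec M\|_{p,X}\|F\|_p\|G\|_{p'}. \tag{2.1}$$

To see this, put $Vx=(v_l\cdot x)_l$, and let $\varphi_t$ be the centred Gaussian density of variance $t$. Test $\vec M$ on $\varphi_t^{1/p}F(\theta+Vx)$ and $\varphi_t^{1/p'}G(\theta+Vx)$, average in $\theta$, and use Hölder's inequality. This gives (2.1) with $m_j$ convolved with a centred Gaussian of variance $O(1/t)$. Now let $t\to\infty$, using continuity of $m_j$ away from $0$ and oddness at $0$.

For a colouring without $0$, take $v_l=N^le_{c(l)}$ and let $N\to\infty$. If $\nu_l$ is the last nonzero entry of $\nu$, the symbol in (2.1) tends to $-i\operatorname{sgn}(\nu_l)\delta_{j,c(l)}$. This is the symbol of $\vec H^c$. ∎

**Lemma 6.** $\lambda_d\le\mu_d$.

*Proof.* Let $u_a(\theta)=e^{ia\tan(\theta/2)}$. For $a>0$ this is the boundary value of the inner function $\exp(a\frac{z-1}{z+1})$. Hence, for all real $a$,
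$$\int u_a=e^{-|a|},\qquad\int (Hu_a)\,\overline{u_a}=-i\operatorname{sgn}(a)(1-e^{-2|a|}).$$

Take $n=Nd$ and the cyclic colouring $1,\dots,d,1,\dots,d,\dots$. For $t>0$ put $\eta(\theta)=t\sum_l\tan(\theta_l/2)e_{c(l)}$. Let $f$ and $g$ be Schwartz functions with finite-dimensional ranges in $X$ and $\ell_d^2(X^*)$. Test $\vec H^c$ on $f(x+\eta(\cdot))$ and $g(x+\eta(\cdot))$, and integrate over $x\in\mathbb R^d$. By Hölder's inequality and Plancherel's theorem, the vector of multipliers
$$-i\operatorname{sgn}(\xi_j)(1-e^{-2t|\xi_j|})\sum_{c(l)=j}\ \prod_{k>l}e^{-2t|\xi_{c(k)}|},\qquad 1\le j\le d,$$
has norm at most $\mu_d$. These symbols are bounded by $1$. They converge to $-i\xi_j/|\xi|_1$ when first $N\to\infty$ and then $t\to0$. Dominated convergence in the bilinear form finishes the proof. ∎

Let $\varepsilon_1,\varepsilon_2,\ldots\in\{\pm1\}$ be the binary digits of a point of $[0,1)$. Encode the pair $(\varepsilon_k,\varepsilon_{k+1})$ as $q_k\in\mathbb Z_4$ by
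$$(+,+)\mapsto0,\quad(-,+)\mapsto1,\quad(+,-)\mapsto2,\quad(-,-)\mapsto3.$$
On an interval $I$ of length $2^{1-k}$, the functions $h_{I_+}$ and $h_{I_-}$ become equal multiples of $(1,0,-1,0)$ and $(0,1,0,-1)$. Thus $T_k$ leaves the digits before $\varepsilon_k$ alone, averages over those after $\varepsilon_{k+1}$, and acts on $q_k$ by
$$Ju(q)=\tfrac12\big(u(q-1)-u(q+1)\big).$$

Let $\chi(\theta)=q$ on the arc $[q\pi/2,(q+1)\pi/2)$. With normalized measure on $\mathbb Z_4$, the projection identity of Domelevo and Petermichl reads
$$\int_{\mathbb T}H(u\circ\chi)\,(v\circ\chi)=\kappa\langle Ju,v\rangle. \tag{2.2}$$
To check it, note that both sides are antisymmetric, translation-invariant forms on $\mathbb Z_4$. Such forms make up a one-dimensional space. Take $u\circ\chi=\operatorname{sgn}\cos$ and $v=Ju$, so that $v\circ\chi=\operatorname{sgn}\sin$. The Fourier series of these functions give $\frac8{\pi^2}\sum_{l\ge0}(-1)^l(2l+1)^{-2}=\kappa$ on the left.

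We apply (2.2) to two generations at a time. A related coding occurs in the remodelling of [DPTV].

**Lemma 7.** Let $\mathcal K_1,\dots,\mathcal K_m$ be disjoint sets of positive integers whose union contains no two consecutive integers. Then
$$\Big\|\Big(\sum_{k\in\mathcal K_j}T_k\Big)_{j=1}^m\Big\|_{p,X}\le K\mu_m.$$

*Proof.* Split the digits, in order, into the pairs $(\varepsilon_k,\varepsilon_{k+1})$ with $k\in\bigcup_j\mathcal K_j$, and single digits. Generate the $l$th group from $\theta_l$. A pair is generated by $q_k=\chi(\theta_l)$ and gets colour $j$ if $k\in\mathcal K_j$. A single digit is generated by $\operatorname{sgn}\sin\theta_l$ and gets colour $0$.

Dyadic step functions $f,g$ then become functions $\tilde f,\tilde g$ on some $\mathbb T^n$, with the same distributions. If the $l$th group is the pair $q_k$, then (2.2) and the tensor product structure give $\langle H_l\tilde f,\tilde g_j\rangle=\kappa\langle T_kf,g_j\rangle$. Sum over $k\in\mathcal K_j$ and over $j$. ∎

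**Lemma 8.** $\mu_d\le s_d$.

*Proof.* As in the case $d=1$ in [DP3], we use a random walk in the disc. Let $0<\delta<1$ and $M=\lceil\delta^{-5/2}\rceil$. For independent uniform $x_1,\dots,x_M\in\mathbb Z_4$ put
$$Z_0=0,\qquad Z_k=Z_{k-1}+\delta\, i^{x_k}1_{\{|Z_{k-1}|<1\}}.$$
We have $4\ge\mathbb E|Z_M|^2\ge M\delta^2\,\mathbb P(|Z_M|<1)$, so $|Z_M|\to1$ in probability as $\delta\to0$. Put $\zeta=Z_M/|Z_M|$, with $\zeta=1$ if $Z_M=0$. For integers $\nu\ge1$ put
$$W_\nu=\sum_k\nu Z_{k-1}^{\nu-1}(Z_k-Z_{k-1}),\qquad W_{-\nu}=\overline{W_\nu}.$$

Expand $Z_k^\nu-Z_{k-1}^\nu$ in powers of the increment and sum over $k$. The quadratic terms are martingale differences, because $\mathbb E\,i^{2x_k}=0$. Their sum has $L^2$ norm $O(\delta^2\sqrt M)$. The higher terms sum to $O(M\delta^3)$. Therefore $\|\zeta^\nu-W_\nu\|_2\to0$ for each $\nu\ne0$.

Given a colouring without $0$, build copies $\zeta_1,\dots,\zeta_n$ one after another from disjoint digit pairs $q_k$, taken in increasing order. The $l$th copy uses only indices $k\equiv c(l)-1\pmod d$. Write $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_n)$, regarded as a point of $\mathbb T^n$.

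Suppose that $\nu\in\mathbb Z^n$ has last nonzero entry $\nu_l$. Up to $o(1)$ in $L^2$, the monomial $\boldsymbol\zeta^\nu$ is a sum of terms $\phi(\varepsilon_1,\dots,\varepsilon_{k-1})\,i^{\pm q_k}$, where $\pm=\operatorname{sgn}\nu_l$ and $k\equiv c(l)-1$. Each term is a combination of Haar functions of length $2^{-k}$, and $T_k$ multiplies it by $\mp i$. Since $S_j$ is an $L^2$ contraction,
$$\mathbb E\boldsymbol\zeta^\nu\to0,\qquad \|S_j\boldsymbol\zeta^\nu+i\operatorname{sgn}(\nu_l)\delta_{j,c(l)}\boldsymbol\zeta^\nu\|_2\to0.$$
Thus $\boldsymbol\zeta$ converges in law to Haar measure, and $\langle\vec SF(\boldsymbol\zeta),G(\boldsymbol\zeta)\rangle\to\langle\vec H^cF,G\rangle$. The norms of $F(\boldsymbol\zeta)$ and $G(\boldsymbol\zeta)$ converge to those of $F$ and $G$. ∎

**Proof of Theorem 1.** Lemmas 5, 6 and 8 give $\lambda_d=\mu_d\le\min(r_d,s_d)$. Split each $S_j$ into its terms with even $k$ and its terms with odd $k$. Lemma 7, applied to the two resulting vectors, gives $s_d\le2K\mu_d$. ∎

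**Proof of (1.1) and (1.2).** For $d\ge2$, a residue class modulo $d$ contains no consecutive integers. So Lemma 7 gives (1.1).

Let $B$ run over the $d$ translates of $\{0,2,\dots,2m-2\}$ in $\mathbb Z_d$, counted with multiplicity. Put $a_B^2=\sum_{j\in B}\|S_jf\|^2$ and $a^2=\sum_j\|S_jf\|^2$. Since $2m\le d$, no $B$ contains adjacent residues, and Lemma 7 gives $\|a_B\|_p\le K\lambda_m\|f\|_p$. Also $ma^2=\sum_Ba_B^2$.

For $p\ge2$, apply the triangle inequality in $L^{p/2}$. For $p<2$, use $a_B\le a$ to get $ma^p\le\sum_Ba_B^p$, and integrate. ∎

## 3. Tree matrices

Let $Q,\mathcal A,\mathcal B$ be finite sets. Call a real matrix $\tau(q',b;q,a)$, with rows in $Q\times\mathcal B$ and columns in $Q\times\mathcal A$, *admissible* if its entries lie in $[-1,1]$ and vanish for $q=q'$. We omit the labels $a$ or $b$ when the corresponding set is a singleton.

For words $x,y\in Q^n$ define
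$$\tau^{[n]}(y,b;x,a)=\tau(y_k,b;x_k,a),$$
where $k$ is the first position at which $x$ and $y$ differ. The entry is $0$ if $x=y$. All these matrices are regarded as contractions from $\ell^1$ to $\ell^\infty$.

Let $f\in\ell^1(Q^n\times\mathcal A)$. For a word $\alpha$ of length $|\alpha|<n$, let $f_\alpha(q,a)$ be the sum of $f(x,a)$ over all $x$ beginning with $\alpha q$. Writing $y|k$ for the prefix of length $k$, we have
$$\tau^{[n]}f(y,b)=\sum_{k=0}^{n-1}\tau f_{y|k}(y_{k+1},b),\qquad\sum_{|\alpha|=k}|f_\alpha|_1\le|f|_1. \tag{3.1}$$
In particular, $\tau^{[n]}$ factors through a Euclidean space via $f\mapsto(f_\alpha)_\alpha$, and both factors have norm $O_\tau(\sqrt n)$.

The next lemma is a variant of the transfer proposition in [LN, §2].

**Lemma 9.** Let $A:E_0\to E_1$ be a contraction between finite-dimensional spaces. Suppose $A=VU$, where $U:E_0\to\mathcal H$ and $V:\mathcal H\to E_1$ have norm at most $B$, with $B\ge1$ and $\mathcal H$ a finite-dimensional Hilbert space. Then $A$ factors by contractions through a finite-dimensional space $X$ such that, for every tuple $\vec T$ of bounded operators on scalar $L^p$,
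$$\|\vec T\|_{p,A}\le\|\vec T\|_{p,X}\le\|\vec T\|_{p,A}+2B\sum_j\|T_j\|_{L^p\to L^p}.$$

*Proof.* Let $X$ be $\mathcal H$ with the norm
$$\|x\|_X=\max\Big\{\|Vx\|_{E_1},\ \min_{x=Uu+v}\big(\|u\|_{E_0}+\|v\|_{\mathcal H}\big)\Big\}.$$
Then $U:E_0\to X$ and $V:X\to E_1$ are contractions, which gives the first inequality. Moreover,
$$\|x\|_X\le\|Vx\|_{E_1}+\|x\|_{\mathcal H},\qquad\|x\|_{\mathcal H}\le B\|x\|_X.$$
Write a simple function as $f=Uu+v$, with $\|u\|_{E_0}+\|v\|_{\mathcal H}\le\|f\|_X$ pointwise. Then
$$\|T_jf\|_X\le\|T_jAu\|_{E_1}+B\|T_jv\|_{\mathcal H}+\|T_jf\|_{\mathcal H}.$$
Scalar operators on $L^p$ extend to $L^p(\mathcal H)$ with the same norm [HNVW, Theorem 2.1.9]. The second inequality follows. ∎

Our basic example is $Q=\mathbb Z_4$ with $\sigma f(q)=f(q-1)-f(q+1)$. Write $\sigma_n=\sigma^{[n]}$, and note that $\sigma_{ML}=(\sigma_L)^{[M]}$.

Define $\mathbf e:\mathbb Z_4^n\to\ell^1(\mathbb Z_4^n)$ by $\mathbf e(x)=e_x$. Let $J_l$ apply $J$ in $x_l$ and average over the later letters. Then $(J_l\mathbf e)(x)=\frac12(v_--v_+)$, where $v_\pm$ is the uniform probability vector on the words beginning with $(x_1,\dots,x_{l-1},x_l\pm1)$. Hence
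$$\langle\sigma_n(J_l\mathbf e)(x),e_x\rangle=1\qquad\text{for all }l\text{ and }x. \tag{3.2}$$

## 4. Proof of Theorem 2

In this section $C$ denotes absolute constants.

**Extrapolation.** Let $\mathcal S=\sum_jS_j\otimes A_j$, where the $A_j:E_0\to E_1$ act between finite-dimensional spaces. For $1<p<r<\infty$,
$$\|\mathcal S\|_{L^p\to L^p}\le C\Big(\frac p{p-1}+\frac p{r-p}\Big)^{1/p}\|\mathcal S\|_{L^r\to L^r}. \tag{4.1}$$

Indeed, let $M$ be the $L^r$ norm, and take the dyadic Calderón–Zygmund decomposition of $f$ at height $t/(2M)$. The image of the good part exceeds $t$ on a set of measure at most $M\|f\|_1/t$. The image of the bad part is supported on the parents of the selected intervals, which have total measure at most $4M\|f\|_1/t$. Marcinkiewicz interpolation now gives (4.1).

The adjoint of $\mathcal S$ has the same form. Hence its norms for any two exponents are comparable, with constants depending only on the exponents. In the scalar case, the $L^2$ bound $1$ also yields $\|\sum_j\pm S_j\|_{L^r\to L^r}\le Cr$ for $r\ge3$.

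**Lemma 10.** If $L\ge\max(d,3)$ and $n=d^3L$, then
$$\Big\|\Big(\sum_{j=1}^d|S_j\sigma_nf|_\infty^{3/2}\Big)^{2/3}\Big\|_4\le Cn\|f\|_{L^4(\ell^1)}.$$

*Proof.* For $g$ with values in $\ell^1(\mathbb Z_4^L)$ put $\mathcal Zg=\max_y\sum_j|S_j\sigma_Lg(y)|$. This is a maximum of $4^L2^d\le8^L$ functions $|\sum_j\pm S_j\sigma_Lg(y)|$. For the exponent $r=L$, each of them has $L^r$ norm at most $CL\|g\|_r$. Thus $\|\mathcal Zg\|_r\le8CL\|g\|_r$. By (4.1), with target space $\ell^\infty(\ell^1_d)$,
$$\|\mathcal Zg\|_{3/2}\le CL\|g\|_{3/2}.$$

Put $M=d^3$, and view $\sigma_n$ as $(\sigma_L)^{[M]}$, with alphabet $\mathbb Z_4^L$. For $0\le k<M$ let
$$N_k=\Big(\sum_{|\alpha|=k}(\mathcal Zf_\alpha)^{3/2}\Big)^{2/3}.$$
By (3.1), $\|N_k\|_{3/2}\le CL\|f\|_{3/2}$.

Fix a point of $[0,1)$, and choose words $y^1,\dots,y^d$ at which the maxima $|S_j\sigma_nf|_\infty$ are attained. By (3.1),
$$\big(S_j\sigma_nf(y^j)\big)_j=\sum_{k<M}v_k,\qquad v_k=\big(S_j\sigma_Lf_{y^j|k}(y^j_{k+1})\big)_j\in\mathbb R^d.$$
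Call $k$ *branching* if two of the words agree in their first $k$ letters and differ in the next one. There are at most $d-1$ branching indices.

If $k$ is not branching, grouping the indices $j$ according to $y^j|k$ gives $|v_k|_{3/2}\le N_k$. For every $k$ we have $|v_k|_{3/2}\le d^{2/3}N_k$. Hölder's inequality over the branching indices therefore gives
$$\Big|\sum_kv_k\Big|_{3/2}\le\sum_kN_k+d\Big(\sum_kN_k^{3/2}\Big)^{2/3}.$$
The right side has $L^{3/2}$ norm at most $CL(M+dM^{2/3})\|f\|_{3/2}=2Cn\|f\|_{3/2}$. Extrapolate from the exponent $3/2$ to $4$. ∎

We now use the Lorentz norm $\|z\|_Y=\sum_{k\le d}k^{-1/2}z_k^*$ on $\mathbb R^d$, where $z^*$ is the decreasing rearrangement of $|z|$. It is the classical example separating a lower $2$-estimate from $2$-concavity. By Hölder's inequality, $\|z\|_Y\le3d^{1/4}|z|_4$.

**Lemma 11.** Let $z_{jk}\ge0$ and $W_k=(\sum_jz_{jk}^{3/2})^{2/3}$. Then $(\sum_j\|(z_{jk})_k\|_Y^2)^{1/2}\le2\|W\|_Y$.

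*Proof.* The left side equals $\sum_{j,k}a_{jk}z_{jk}$, where row $j$ of $a$ is a permutation of $(\beta_jk^{-1/2})_k$, with $\beta_j\ge0$ and $\sum\beta_j^2=1$. For each $v>0$, at most $v^{-2}$ entries of $a$ exceed $v$.

Put $b_k=(\sum_ja_{jk}^3)^{1/3}$. Counting separately the columns that contain an entry larger than $t$, we obtain
$$\#\{k:b_k>t\}\le t^{-2}+t^{-3}\int_0^t3v^2v^{-2}\,dv=4t^{-2}.$$
So $b_k^*\le2k^{-1/2}$, and $\sum a_{jk}z_{jk}\le\sum b_kW_k\le2\|W\|_Y$. ∎

**The space.** Take $n$ as in Lemma 10. Let $A=\sigma_n\oplus\dots\oplus\sigma_n$, with $d$ summands, act between the spaces with norms
$$\|(f_k)\|_{E_0}=3d^{1/4}\Big(\sum_k|f_k|_1^4\Big)^{1/4},\qquad\|(g_k)\|_{E_1}=\big\|(|g_k|_\infty)_k\big\|_Y.$$
Then $A$ is a contraction, and Lemma 9 applies with $B=O_d(\sqrt n)$. Let $X$ be the resulting space.

Lemmas 10 and 11 and Fubini's theorem give $\|\vec S\|_{4,A}\le Cn$. By extrapolation and Lemma 9,
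$$s_d\le C_pn+O_{p,d}(\sqrt n), \tag{4.2}$$
where $C_p$ depends only on $p$.

**The lower bound for $r_d$.** Put $\omega=\sum_{k\le d}1/k$. Let $u^1,\dots,u^d\in\mathbb R^d$ be the cyclic shifts of the Euclidean unit vector $((\omega j)^{-1/2})_j$. Then $\|(u_j^k)_k\|_Y=\sqrt\omega$ for every $j$.

Apply (2.1) for $\vec R$ on the torus $(\mathbb T^n)^d$, with $v_{k,l}=N^lu^k$, and let $N\to\infty$. On functions of the $k$th group of variables $\theta^k\in\mathbb T^n$, the $j$th multiplier tends to $u_j^k\widetilde H$, where $\widetilde H=\sum_lH_l$. Since $A$ factors through $X$ by contractions,
$$\Big\|\Big(\sum_j\big\|(u_j^k\,|\widetilde H\sigma_nF_k|_\infty)_k\big\|_Y^2\Big)^{1/2}\Big\|_p\le r_d\,\|(F_k)\|_{L^p(E_0)}$$
whenever each $F_k$ depends only on $\theta^k$. This holds first for polynomials, and then in general by density.

Take $F_k=\mathbf e(\chi(\theta_1^k),\dots,\chi(\theta_n^k))$. The right side is then $3\sqrt d\,r_d$. By (2.2) and (3.2),
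$$\int|\widetilde H\sigma_nF_k|_\infty\ge\int\langle\widetilde H\sigma_nF_k,F_k\rangle=\kappa n.$$
By Jensen's inequality, the left side is at least $\kappa n\sqrt{d\omega}$. Hence $r_d\ge\frac\kappa3n\sqrt{\log d}$. Comparing with (4.2) for large $n$ proves Theorem 2. ∎

## 5. Sharpness in Theorem 3

We need the norm of $H$ on tree matrices with the exact leading constant. Say that an admissible matrix $\tau$ has property $(P_\gamma)$ if
$$\Big|\int_{\mathbb T}\langle H\tau f,g\rangle\Big|\le\gamma\int_{\mathbb T}w\qquad\text{whenever }|f|_1\le w,\ |g|_1\le w,\ w\le1\text{ pointwise}.$$
This property passes to the transpose of $\tau$.

**Lemma 12.** The matrix $\sigma$ has property $(P_\kappa)$.

*Proof.* We first show that real functions with $|u|\le w\le1$ satisfy
$$\int w|Hu|\le\kappa\int w. \tag{5.1}$$

Let $\Psi(x,y)$ be the Poisson extension of $|y|$ to the strip $|x|\le1$. It has the form $\mathbb E|y+\eta_x|$, with $\eta_x$ a symmetric random variable. So $\Psi\ge|y|$, and $\Psi$ is even and convex in $y$. It is even in $x$ and, being harmonic, concave in $x$. Moreover,
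$$\Psi(0,0)=\int_{\mathbb R}\frac{|y|\,dy}{2\cosh(\pi y/2)}=\kappa.$$

Consequently $\Psi(x,0)\le\kappa\le\Psi(0,y)$, and concavity gives $\Psi(x,y)\ge(1-|x|)\kappa+|x||y|$. The inequality
$$\Psi(x,y)-\kappa\ge w(|y|-\kappa)$$
thus holds for $w=|x|$ and for $w=1$, hence for all $w$ in between. Compose $\Psi$ with the analytic extension of $u+iHu$. The mean value property and Fatou's lemma give $\int\Psi(u,Hu)\le\Psi(\int u,0)\le\kappa$. This proves (5.1).

Now put $a=f(0)-f(2)$ and $b=f(1)-f(3)$. Then $|a\pm b|\le w$, and
$$|H\sigma f|_\infty=\max(|Ha|,|Hb|)=\tfrac12\big(|H(a+b)|+|H(a-b)|\big).$$
Apply (5.1) to $a+b$ and to $a-b$. ∎

**Proposition 13.** If $\tau$ has property $(P_\gamma)$ with $\gamma>0$, then for every $1<p<\infty$,
$$\limsup_{n\to\infty}\frac1n\|H\|_{p,\tau^{[n]}}\le\gamma.$$

*Proof.* We proceed level by level, as in [LN], but with exponential weights so as to keep the exact constant. Constants may depend on $\tau$, but not on $n$.

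We use the Helson–Szegő theorem [HS] in the following form. There is an absolute constant $C_0$ such that $H$ has norm at most $C_0$ on $L^2(e^{H\Phi})$ for every real $\Phi$ with $|\Phi|\le1$.

*Step 1: a weighted form of $(P_\gamma)$.* Let $\Phi$ be a real trigonometric polynomial with $|\Phi|\le1$, and let $\rho=e^{\delta H\Phi}$ with $0<\delta<1$. We claim that, for $f,g,w$ as in $(P_\gamma)$,
$$\Big|\int\langle H\tau f,g\rangle\rho\Big|\le(\gamma+o(1))\int w\rho\qquad(\delta\to0), \tag{5.2}$$
uniformly in $\Phi,f,g,w$.

Following the conjugation method of [CRW], put $H^{(z)}=\rho^zH\rho^{-z}$. This entire family has $L^2$ norm at most $C_0$ for $|\operatorname{Re}z|\le1/(2\delta)$. By the Schwarz lemma,
$$\|H^{(z)}-H\|_{L^2\to L^2}\le C\min(1,\delta|z|)\qquad\text{for }z=\tfrac12\text{ and for }z\in i\mathbb R. \tag{5.3}$$

Put $\tilde f=\rho^{1/2}f$ and $\tilde g=\rho^{1/2}g$. The integral on the left of (5.2) is $\int\langle H^{(1/2)}\tau\tilde f,\tilde g\rangle$.

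Let $\nu$ be the Cauchy law with characteristic function $e^{-|x|/2}$. Then $\min(a,b)=\sqrt{ab}\int(a/b)^{it}\,d\nu(t)$ for $a,b>0$. It follows that
$$\int_0^\infty\!\!\int\langle H\tau(1_{\rho>a}f),1_{\rho>a}g\rangle\,da=\int_{\mathbb R}\!\int\langle H^{(it)}\tau\tilde f,\tilde g\rangle\,d\nu(t).$$
Indeed, this is Fubini's theorem when $H$ is replaced by its Fourier partial sums, which have bounded kernels. The identity for $H$ follows by dominated convergence.

By $(P_\gamma)$, the left side has modulus at most $\gamma\int w\rho$. By (5.3), the right side differs from $\int\langle H^{(1/2)}\tau\tilde f,\tilde g\rangle$ by $o(1)\|\tilde f\|_2\|\tilde g\|_2\le o(1)\int w\rho$. This proves (5.2).

*Step 2: an exponential moment.* Fix $\epsilon>0$. Let $f$ be a trigonometric polynomial with values in $\ell^1(Q^n\times\mathcal A)$ and $|f|_1\le1$, and fix $b\in\mathcal B$. For a word $\alpha$, let $w_\alpha$ be the sum of $|f(x,a)|$ over all $a$ and all $x$ beginning with $\alpha$. Define
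$$\phi_{\alpha q}=\tau f_\alpha(q,b),\qquad\Phi_\emptyset=0,\qquad\Phi_{\alpha q}=\Phi_\alpha+\phi_{\alpha q},$$
$$\xi_{\alpha q}=H\phi_{\alpha q},\qquad\rho_\alpha=e^{\delta H\Phi_\alpha}.$$
Admissibility gives $|\phi_{\alpha q}|\le w_\alpha-w_{\alpha q}$, so $|\Phi_\alpha|\le1$. By (3.1), $\Phi_y=\tau^{[n]}f(y,b)$ when $|y|=n$.

The Helson–Szegő theorem gives $\int\xi_{\alpha q}^2\rho\le C_0^2\int w_\alpha\rho$, both for $\rho=\rho_\alpha$ and for $\rho=\rho_{\alpha q}$. By considering whether $\delta\xi_{\alpha q}\le\log2$, we also have
$$\rho_{\alpha q}\le2\rho_\alpha+3\delta^2\xi_{\alpha q}^2\rho_{\alpha q}.$$
For small $\delta$ the contribution of the last term can be absorbed, and we obtain
$$\int\xi_{\alpha q}^2(\rho_\alpha+\rho_{\alpha q})\le C\int w_\alpha\rho_\alpha. \tag{5.4}$$

Put $D_k=\sum_{|\alpha|=k}\int w_\alpha\rho_\alpha$. Taylor's formula gives
$$\rho_{\alpha q}\le\rho_\alpha+\delta\xi_{\alpha q}\rho_\alpha+\delta^2\xi_{\alpha q}^2(\rho_\alpha+\rho_{\alpha q}).$$
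Multiply by $w_{\alpha q}$, sum, and integrate. Estimate the linear term by (5.2), applied to $f_\alpha$, to $g(q,b')=w_{\alpha q}1_{b'=b}$ and to $w=w_\alpha$. Estimate the quadratic term by (5.4). This yields
$$D_{k+1}\le\big(1+\delta(\gamma+o(1))+C\delta^2\big)D_k.$$
We can therefore fix a small $\delta$, depending only on $\tau$, $\gamma$ and $\epsilon$, such that
$$D_k\le e^{\delta(\gamma+\epsilon)k}\int|f|_1. \tag{5.5}$$

*Step 3: the maximum over words.* Put $\beta=\gamma+2\epsilon$ and $\tilde\rho_\alpha=e^{-\delta\beta|\alpha|}\rho_\alpha$. The increment $\tilde\rho_{\alpha q}-\tilde\rho_\alpha$ is positive only if $\xi_{\alpha q}>\beta$. So it is at most $\beta^{-2}\xi_{\alpha q}^2\tilde\rho_{\alpha q}$. Telescoping along each word gives
$$\delta\Big(\max_yH\Phi_y-\beta n\Big)_+\le\Big(\max_y\tilde\rho_y-1\Big)_+\le\beta^{-2}\sum_{\alpha,q}\xi_{\alpha q}^2\tilde\rho_{\alpha q}.$$
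By (5.4) and (5.5), the right side has integral at most $C\beta^{-2}\sum_ke^{-\delta\epsilon k}\int|f|_1$.

Apply this to $\pm f$ and to each $b$. For $\mathcal T_n=n^{-1}H\tau^{[n]}$ we get
$$\int\big(|\mathcal T_nf|_\infty-\beta\big)_+\le\frac{C_\epsilon}n\int|f|_1\qquad\text{if }|f|_1\le1. \tag{5.6}$$
Fejér means extend (5.6) to measurable $f$.

*Step 4: interpolation.* By (3.1),
$$|\mathcal T_nf|_\infty\le \frac1n\sum_{k<n}\Big(\sum_{|\alpha|=k}|H\tau f_\alpha|_\infty^r\Big)^{1/r}.$$
Hence $M_r=\sup_n\|\mathcal T_n\|_{L^r\to L^r}$ is finite for every $1<r<\infty$.

Let $r\ge4$, $0<\eta<1$ and $t>0$. Split $f=f'+f''+f'''$ according to whether $|f|_1\le\eta t$, $\eta t<|f|_1\le t$, or $|f|_1>t$. Apply (5.6) to $f''/t$ and use Chebyshev's inequality:
$$\big|\{|\mathcal T_nf|_\infty>(\beta+3\epsilon)t\}\big|\le\frac{M_{2r}^{2r}\|f'\|_{2r}^{2r}}{(\epsilon t)^{2r}}+\frac{C_\epsilon\|f''\|_1}{n\epsilon t}+\frac{M_2^2\|f'''\|_2^2}{(\epsilon t)^2}.$$
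Integrating against $rt^{r-1}dt$ gives
$$\Big(\frac{\|\mathcal T_n\|_{L^r\to L^r}}{\beta+3\epsilon}\Big)^r\le\Big(\frac{M_{2r}}\epsilon\Big)^{2r}\eta^r+\frac{2C_\epsilon\eta^{1-r}}{n\epsilon}+\frac{2M_2^2}{\epsilon^2}.$$
Let $n\to\infty$ and then $\eta\to0$. We find
$$\limsup_n\|\mathcal T_n\|_{L^r\to L^r}\le(\gamma+5\epsilon)(2M_2^2/\epsilon^2)^{1/r}\le\gamma+6\epsilon$$
for all sufficiently large $r$.

The same argument applies to the transpose of $\tau$, so by duality the bound also holds at the exponent $r'$. Choose $r$ with $r'<p<r$. Apply the Riesz–Thorin theorem to the scalar operators $u\mapsto\langle\mathcal T_n(uf_0),g_0\rangle$, where $|f_0|_1,|g_0|_1\le1$ pointwise. There is no loss in the constant, since a real operator on $L^r$ has the same norm as its complexification. Thus $\limsup_n\|\mathcal T_n\|_{L^p\to L^p}\le\gamma+6\epsilon$. ∎

**End of the proof of Theorem 3.** Fix $d\ge2$, $p$ and $\epsilon>0$. By Lemma 12 and Proposition 13, we can choose first $r$ and then $L$ so that
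$$d^{1/r}\|H\|_{r,\sigma_L}\le(\kappa+\epsilon)L.$$

Take $Q=(\mathbb Z_4^L)^d$ and $\mathcal B=\{1,\dots,d\}$. Define $\tau(y,j;x)=\sigma_L(y_j;x_j)$ if the first $j-1$ blocks of $x$ and $y$ agree, and $\tau(y,j;x)=0$ otherwise. This matrix is admissible. With $\alpha$ running over words in the alphabet $\mathbb Z_4^L$,
$$|H\tau f|_\infty^r\le\sum_{j=1}^d\ \sum_{|\alpha|=j-1}|H\sigma_Lf_\alpha|_\infty^r.$$
So (3.1) gives $\|H\|_{r,\tau}\le(\kappa+\epsilon)L$. For $f,g,w$ as in $(P_\gamma)$ we have $\|f\|_r\|g\|_{r'}\le\int w$. Hence $\tau$ has property $(P_\gamma)$ with $\gamma=(\kappa+\epsilon)L$.

Put $A=\tau^{[n]}$, and let $X$ be given by Lemma 9, with $B=O_\tau(\sqrt n)$. A second application of Proposition 13 shows that, for large $n$,
$$\hbar\le(\kappa+2\epsilon)nL. \tag{5.7}$$

Identify $Q^n$ with $\mathbb Z_4^{ndL}$. Give position $l$ the colour $c(l)=j$ if it lies in the $j$th block of its copy of $Q$. Each colour occurs $nL$ times. The entry $A(y,j;x)$ equals $\sigma_{ndL}(y;x)$ if the first position where $x$ and $y$ differ has colour $j$, and is $0$ otherwise.

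Choose $k_1<k_2<\cdots$ with gaps at least $3$ and $k_l\equiv c(l)-1\pmod d$. On $[0,1)$ put
$$x=(q_{k_l})_{l\le ndL},\qquad f=e_x,\qquad g_j=e_{(x,j)}.$$
If $k$ is not one of the $k_l$, then $x$ depends on at most one of the digits $\varepsilon_k,\varepsilon_{k+1}$. The form $\langle Ju,v\rangle$ vanishes when $u$ and $v$ are functions of the same single digit, because $J$ is antisymmetric and $J1=0$. Hence $\int\langle T_kAf,g_j\rangle=0$ for such $k$. For $k=k_l$ with $c(l)=j$, this integral equals $1$ by (3.2).

Therefore $\int|S_jAf|_\infty\ge nL$ for each $j$, while $|f|_1=1$ pointwise. Lemma 9 and Jensen's inequality give
$$\|S_j\|_{p,X}\ge nL,\qquad s_d\ge\sqrt d\,nL.$$
Together with (5.7), the first inequality shows that (1.1) is sharp.

Finally, for a standard Gaussian vector $\Gamma$ in $\mathbb R^m$,
$$\xi_j/|\xi|_2=\sqrt{\pi/2}\;\mathbb E[\Gamma_j\operatorname{sgn}(\Gamma\cdot\xi)].$$
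Since $\mathbb E|\Gamma_j|=\sqrt{2/\pi}$, this form of the method of rotations gives $\|R_j\|_{p,X}\le\hbar$. For $p\ge2$, the triangle inequality in $L^{p/2}$ then gives $\lambda_m\le r_m\le\sqrt m\,\hbar$. By (5.7),
$$s_d\ge\frac{\sqrt{d/m}}{\kappa+2\epsilon}\,r_m\ge\frac{\sqrt{d/m}}{\kappa+2\epsilon}\,\lambda_m.$$
As $\epsilon$ is arbitrary, (1.2) is sharp for every $p\ge2$. ∎
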